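\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\vect}{\mathsf{vect}}
\newcommand{\Ver}{\mathsf{Ver}}
\DeclareMathOperator{\modc}{mod}
\DeclareMathOperator{\bimod}{bimod}
\DeclareMathOperator{\Hom}{Hom}
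\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\iEnd}{\underline{\mathrm{End}}}

\title[Gabriel's theorem without separability]{Algebras in finite tensor categories:\\ Gabriel's theorem without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heng and Stroi\'nski extended Gabriel's presentation theorem to algebras in separable fusion categories over an algebraically closed field. We extend it to every finite tensor category over every field. Any algebra is Morita equivalent to an admissible quotient of the \emph{smooth path algebra} of an essentially unique species, and heredity can be read off from the ideal. In their setting the smooth path algebra is the usual completed path algebra. We also determine exactly which categories satisfy the theorem with the usual path algebras. They include the Verlinde categories $\Ver_p$ for $p\geq5$, which are not separable.
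\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Unless stated otherwise, $\kk$ is an arbitrary field and $\cC$ is a finite tensor category over $\kk$.

\subsection*{Motivation and results}
The finite module categories over $\cC$ are the categories of modules over algebras in $\cC$. One would therefore like to present such algebras by generators and relations, as Gabriel did for $\cC=\vect$ \cite{Ga}. Heng and Stroi\'nski \cite[Theorem~1]{HS} do so when $\kk$ is algebraically closed and $\cC$ is a separable fusion category, meaning that both $\cC$ and its Drinfeld centre are semisimple. They prove that each algebra $A$ is then Morita equivalent to an admissible quotient of the path algebra of a species, with zero ideal exactly when $A$ is hereditary.

Their proof uses sections of the maps $A\to A/J$ and $J\to J/J^2$, where $J$ is the radical of \cite{CSZ}. In a general finite tensor category they treat the algebras for which both sections exist \cite[Theorem~3.16]{HS}. An example of Coulembier \cite[Example~5.14]{HS} shows that the conclusion can fail even for $\ZZ/2$-graded vector spaces in characteristic $2$.

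We remove these hypotheses. The model is Cohen's structure theorem for complete local rings, where a residue field that does not lift is replaced by a coefficient ring. We attach to each semisimple algebra $B$ in $\cC$ a canonical complete algebra $W(B)$, its \emph{Cohen algebra}. Given a species $\sQ$ whose arrows are semisimple bimodules, we replace its vertices by Cohen algebras and its arrows by projective covers. The resulting completed tensor algebra is the \emph{smooth path algebra} $\Pi_\sQ$. As usual, an ideal is admissible if it contains a power of the radical and maps to zero in the quotient formed by the vertices and arrows. Precise definitions are in Section~\ref{sec:path}. We call an algebra \emph{$\cC$-hereditary} if submodules of its $\cC$-projective modules are $\cC$-projective. In a fusion category this just means hereditary.

\begin{introthm}[= Corollary~\ref{cor:morita} and Theorem~\ref{thm:hereditary}]\label{intro:main}
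Let $A$ be an algebra in any finite tensor category $\cC$.
\begin{enumerate}
\item There are a species $\sQ$ with semisimple arrows and an admissible ideal $I$ of $\Pi_\sQ$ such that $A$ is Morita equivalent to $\Pi_\sQ/I$. The species is unique up to Morita equivalence.
\item The algebra $A$ is $\cC$-hereditary if and only if $I\cap J^2=IJ+JI$, where $J$ is the radical of $\Pi_\sQ$.
\end{enumerate}
\end{introthm}

In the setting of \cite{HS} we have $W(B)=B$ and all bimodules are projective, so $\Pi_\sQ$ is the completed path algebra. Admissibility then gives $I\subseteq J^2$, and the condition in (ii) becomes $I=IJ+JI$, that is, $I=0$. Thus Theorem~\ref{intro:main} contains \cite[Theorem~1]{HS}.

Next we find the exact range of the theorem in its original form. Call $\cC$ \emph{perfect} if it is a fusion category in which every semisimple algebra is separable. For $\cC=\vect$ this says that $\kk$ is a perfect field. Separable fusion categories over perfect fields are perfect \cite[Corollary~6.11]{KZ}.

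\begin{introthm}[= Theorem~\ref{thm:perfect} and Proposition~\ref{prop:ver}]\label{intro:perfect}
The following are equivalent.
\begin{enumerate}
\item $\cC$ is perfect.
\item Every algebra in $\cC$ is Morita equivalent to an admissible quotient, in the sense of \cite{HS}, of the path algebra of a species.
\item Every $\cC$-hereditary algebra is Morita equivalent to the path algebra of an acyclic species.
\end{enumerate}
Over an algebraically closed field of characteristic $p\geq5$, the categories $\Ver_p$ and $\Ver_p^+$ are perfect but not separable.
\end{introthm}

So separability is not necessary even for the original statement. This also settles the question raised in \cite[Remark~5.8]{HS}. Outside perfect categories, Theorem~\ref{intro:perfect} shows that the path algebra has to be modified, and Example~\ref{eg:nolift} shows that merely deforming its multiplication is not enough.

Finally, we decide species by species whether hereditary algebras are path algebras.

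\begin{introthm}[= Theorem~\ref{thm:rigid}]\label{intro:rigid}
Let $(B,E)$ be an acyclic species in $\cC$. Every $\cC$-hereditary algebra $A$ with $(A/J,J/J^2)$ Morita equivalent to $(B,E)$ is Morita equivalent to $T_B(E)$ if and only if
\[
\Ext^1_{\bimod(B)}(E,E^{\otimes_B n})=0\qquad\text{for all }n\geq2.
\]
\end{introthm}

\subsection*{Similar works}
Tensor algebras in finite tensor categories were studied in \cite{EKW}. Recently Coulembier and Heng \cite{CH} developed homological algebra relative to $\cC$-projective modules, and showed that path algebras of acyclic species are $1$-Iwanaga--Gorenstein. We know of no presentation theorem in tensor categories beyond those of \cite{HS}.

Our method adapts the theory of universal Frattini covers of finite groups \cite{CKK}, \cite[Chapter~22]{FJ}. In particular, the second syzygy in Proposition~\ref{prop:cohen} is the analogue of Gasch\"utz's description of the Frattini module \cite{Gas}. The lifting property we use is that of the quasi-free algebras of Cuntz and Quillen \cite{CQ}. A version relative to split extensions is developed for monoidal categories in \cite{AMS}. Labelling arrows by projective bimodules over non-semisimple algebras is close in spirit to the pro-species of \cite{Ku}.

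For ordinary algebras, the quotient $(I\cap J^2)/(IJ+JI)$ is a classical expression for $\Tor_2$; see \cite{Bo}. Hereditary rings that are not tensor algebras appear in \cite{Za,DR}, and are studied over imperfect fields in \cite{Be}. The algebras constructed for Theorem~\ref{intro:rigid} are of the same kind.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes conventions and collects facts on radicals, Morita equivalence and completions. Section~\ref{sec:smooth} constructs Cohen algebras and smooth path algebras. Section~\ref{sec:main} proves the three theorems.

\section{Preliminaries}\label{sec:prelim}

Finite tensor categories over $\kk$ are defined as in \cite{CSZ}, and \emph{fusion} means semisimple. We take $\cC$ to be strict and write duals as in \cite{EGNO}. The facts we quote from \cite{EGNO} are formal consequences of rigidity, and their proofs do not need $\kk$ to be algebraically closed. Formulas written with elements abbreviate identities between morphisms.

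\subsection{Semisimple algebras}
For an algebra $A$ in $\cC$, let $\modc(A)$ and $\bimod(A)$ be its categories of right modules and of bimodules. Their projective objects are the summands of $X\otimes A$, respectively $A\otimes X\otimes A$, for $X\in\cC$ projective.

A right module $M$ is \emph{$\cC$-projective} if $\iHom_A(M,-)$ is exact. Equivalently, $X\otimes M$ is projective for all projective $X\in\cC$. We have
\begin{equation}\label{eq:ihom}
\iHom_A(M,N)\cong(M\otimes_A{}^*N)^*
\end{equation}
by \cite[\S7.9]{EGNO}. So $M$ is $\cC$-projective exactly when it is \emph{flat}, that is, when $M\otimes_A-$ is exact. It is a \emph{$\cC$-projective generator} if in addition $\iHom_A(M,N)\neq0$ for all $N\neq0$.

\begin{theorem}[{\cite[Theorem~7.1]{CSZ}, over any field}]\label{thm:CSZ}
For an algebra $B$ in $\cC$ the following are equivalent: $B$ has no non-zero nilpotent ideal; $B$ is a finite product of simple algebras; every right $B$-module is $\cC$-projective.
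\end{theorem}

Such algebras are called \emph{semisimple}. Applying the theorem also to $\cC$ with the reversed tensor product, we see that \emph{$\otimes_B$ is exact in both variables when $B$ is semisimple}. The \emph{radical} $J=J(A)$ of an algebra $A$ is its greatest nilpotent ideal. The quotient $A/J$ is semisimple, and $J$ annihilates all simple modules and bimodules.

A \emph{division algebra} is an algebra which is simple as a right module over itself. An algebra $B$ is \emph{separable} if its multiplication has a bimodule section. In that case each bimodule $M$ is a summand of $B\otimes M\otimes B$. Hence, in a fusion category, $B$ is separable if and only if $\bimod(B)$ is semisimple.

\subsection{Morita equivalence and species}
Two algebras are \emph{Morita equivalent} if their categories of right modules are equivalent as $\cC$-module categories. The algebras Morita equivalent to $A$ are the $\iEnd_A(M)$ for $M$ a $\cC$-projective generator \cite[Theorem~7.10.1]{EGNO}. A Morita equivalence is given by an invertible bimodule, so it induces a monoidal equivalence of bimodule categories. It therefore matches ideals, their products and the radicals, and it restricts to Morita equivalences between corresponding quotients.

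The next lemma is in \cite[\S2]{HS} for algebraically closed $\kk$.

\begin{lemma}\label{lem:simple}
Let $B$ be a simple algebra. Then $M\otimes_BN\neq0$ for every non-zero right module $M$ and non-zero left module $N$. Moreover, $B$ is Morita equivalent to a division algebra.
\end{lemma}
\begin{proof}
The action on $M$ gives a map of right modules $B\to{}^*M\otimes M$. Its kernel is the annihilator of $M$, which is a proper ideal and hence zero. Since $N$ is flat, $N$ embeds in ${}^*M\otimes M\otimes_BN$. This proves the first claim. By \eqref{eq:ihom}, any simple module $L$ is then a $\cC$-projective generator, and $\iEnd_B(L)$ is a division algebra.
\end{proof}

\begin{definition}[{cf.\ \cite[\S3]{HS}}]
A \emph{quasi-species} is a pair $(B,E)$, where $B$ is a semisimple algebra and $E\in\bimod(B)$. Write $B=\prod_iB_i$ with $B_i$ simple, let $e_i$ be the corresponding idempotents, and put $E_{ij}=e_iEe_j$. The pair is a \emph{species} if all $B_i$ are division algebras. Its directed graph has an arrow $i\to j$ when $E_{ij}\neq0$, and the pair is \emph{acyclic} if this graph has no oriented cycle.

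The \emph{path algebra} is $T_B(E)=\bigoplus_{n\geq0}E^{\otimes_Bn}$, an algebra in $\Ind(\cC)$. An ideal $I$ of it is \emph{classically admissible} if $T_B(E)_{\geq m}\subseteq I\subseteq T_B(E)_{\geq2}$ for some $m$. This is the notion of admissibility in \cite{HS}.
\end{definition}

A \emph{Morita equivalence} from $(B,E)$ to $(B',E')$ is a Morita equivalence from $B$ to $B'$ that carries $E$ to $E'$. It induces a Morita equivalence of path algebras, because a $T_B(E)$-module is a $B$-module $M$ with a $B$-module map $M\otimes_BE\to M$ \cite{EKW}. By Lemma~\ref{lem:simple}, every quasi-species is Morita equivalent to a species, and $T_B(E)$ lies in $\cC$ if and only if $(B,E)$ is acyclic.

We call an algebra \emph{projective} if its underlying object is projective in $\cC$. Let $U$ be the projective cover of $\one$, and put $X^U=U\otimes X\otimes U^*$. Then $A^U=\iEnd_A(U\otimes A)$ is a projective algebra Morita equivalent to $A$, and this equivalence carries a bimodule $E$ to $E^U$. In a fusion category $U=\one$ and all algebras are projective.

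\begin{lemma}\label{lem:proj}
Let $A$ be an algebra in $\cC$, with radical $J$ and $B=A/J$.
\begin{enumerate}
\item $A$ is projective if and only if it is projective as a right $A$-module. In that case all $A$-modules are projective objects of $\cC$.
\item If $A$ is projective and $A'\to A$ is a surjection with nilpotent kernel, then $A'$ is projective, and complete sets of orthogonal idempotents lift from $\Hom(\one,A)$ to $\Hom(\one,A')$.
\item If $B'$ is a projective algebra Morita equivalent to $B$, then $A$ is Morita equivalent to an algebra $A'$ with $A'/J(A')\cong B'$.
\item If $A\to B$ has an algebra section and $A'$ is a projective algebra Morita equivalent to $A$, then $A'\to A'/J(A')$ has an algebra section.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The projective objects of $\cC$ form a tensor ideal. So projective modules are projective in $\cC$. Conversely, $A$ is a summand of the free right module $A\otimes A$. Finally, any module $M$ is a summand of $M\otimes A$ in $\cC$.

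(ii) The algebra $A'$ has a finite filtration by $A$-modules, so it is projective by (i). The surjection splits in $\cC$. Hence $\Hom(\one,A')\to\Hom(\one,A)$ is a surjection of $\kk$-algebras with nilpotent kernel.

For (iii) and (iv), let $M$ be a $\cC$-projective generator, and put $A'=\iEnd_A(M)$ and $\overline M=M/MJ$. The equivalence $\modc(A)\simeq\modc(A')$ sends $M$ to $A'$, and it matches $\modc(B)$ with $\modc(A'/J(A'))$. It thus identifies $A'\to A'/J(A')$ with the map $\iEnd_A(M)\to\iEnd_B(\overline M)$ induced by the module functor $-\otimes_AB$.

(iii) Write $B'=\iEnd_B(L)$ with $L$ a $\cC$-projective generator. By (i), $L$ is a projective $B$-module. Let $M$ be its projective cover in $\modc(A)$. The epimorphism $\overline M\to L$ is split and essential, so it is invertible. All simple $A$-modules are $B$-modules, so $M$ is a $\cC$-projective generator. Take $A'=\iEnd_A(M)$.

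(iv) Here $M$ is a projective module by (i). Both $M$ and $\overline M\otimes_BA$ are projective covers of $\overline M$, so they are isomorphic. The module functor $-\otimes_BA$ is right inverse to $-\otimes_AB$, and so induces the required section.
\end{proof}

\subsection{Free algebras}
The categories $\Ind(\cC)$ and $\Pro(\cC)$ are abelian, with exact tensor products. We call an object or algebra in either of them \emph{finite} if it lies in $\cC$.

For an algebra $R$, define $\Tor^R_*(M,N)$ as the homology of the bar complex $M\otimes R^{\otimes\bullet}\otimes N$. It has long exact sequences in both variables, and it vanishes in positive degrees on free modules. So $M$ is flat if and only if $\Tor_1^R(M,-)=0$. If $\Tor_2^R$ vanishes identically, then submodules of flat modules are flat.

For an ideal $K$ of $R$, multiplication gives a surjection of graded algebras
\[
\gamma\colon T_{R/K}(K/K^2)\longrightarrow\gr R=\bigoplus_{n\geq0}K^n/K^{n+1}.
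\]

\begin{lemma}\label{lem:flat}
If $K$ is flat as a right $R$-module, then $\gamma$ is an isomorphism.
\end{lemma}
\begin{proof}
Flatness gives $K\otimes_RK^n\cong K^{n+1}$ for all $n$. Hence
\[
K^{n+1}/K^{n+2}\cong K\otimes_R(K^n/K^{n+1})\cong(K/K^2)\otimes_{R/K}(K^n/K^{n+1}).\qedhere
\]
\end{proof}

For a $B$-bimodule $M$, let $B\ltimes M$ be the trivial square-zero extension. Given an algebra morphism $\pi\colon R\to B$, a \emph{derivation} $\delta\colon R\to M$ is a morphism such that $(\pi,\delta)\colon R\to B\ltimes M$ is an algebra morphism. It kills $(\ker\pi)^2$ and restricts to a bimodule map on $\ker\pi$. Its kernel is a subalgebra. We write $N_B$ for the kernel of the multiplication $B\otimes B\to B$.

Let $X\in\cC$ be projective and $F=T_\one(X)$. Let $\pi\colon F\to B$ be a surjection onto a finite semisimple algebra, with kernel $K$. Derivations $F\to M$ correspond to morphisms $X\to M$. So there is a universal derivation $d\colon F\to\Theta=B\otimes X\otimes B$.

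\begin{lemma}[{cf.\ \cite{CQ}}]\label{lem:free}
For the ideal $K$ of $F$, the map $\gamma$ is an isomorphism. There is an exact sequence of $B$-bimodules
\begin{equation}\label{eq:cotangent}
0\longrightarrow K/K^2\xrightarrow{\ d\ }\Theta\longrightarrow N_B\longrightarrow0,
\end{equation}
whose last map corresponds to the derivation $f\mapsto\pi(f)\otimes1-1\otimes\pi(f)$. In particular, all $F/K^n$ are finite.
\end{lemma}
\begin{proof}
Consider the sequence $0\to F\otimes X\otimes F\to F\otimes F\to F\to0$, whose first map is $1\otimes x\otimes1\mapsto x\otimes1-1\otimes x$. In degree $n$ it is $X^{\otimes n}$ tensored with the augmented chain complex of a path with $n$ edges, so it is exact. It splits as a sequence of left modules. Hence every right module $M$ has a resolution
\[
0\to M\otimes X\otimes F\to M\otimes F\to M\to0.
\]
Thus $\Tor_2^F=0$, the ideal $K$ is flat, and Lemma~\ref{lem:flat} applies.

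Taking $M=B$ and applying $-\otimes_FB$ gives $\Tor_1^F(B,B)\cong\ker(\Theta\to N_B)$ and shows that $\Theta\to N_B$ is surjective. The sequence $0\to K\to F\to B\to0$ gives $\Tor_1^F(B,B)\cong K/K^2$. The map $F\to B\otimes F$, $f\mapsto1\otimes f$, extends to a morphism between these two resolutions of $B$. On $K$ it equals $f\mapsto1\otimes f-\pi(f)\otimes1$, so it induces $-d\colon K/K^2\to\Theta$. This proves \eqref{eq:cotangent}.
\end{proof}

\subsection{Complete algebras}
In $\Pro(\cC)$, cofiltered limits are exact and commute with the tensor product. Any morphism from such a limit to a finite object factors through one of its terms.

\begin{definition}
A \emph{complete algebra} is an algebra $H$ in $\Pro(\cC)$ with an ideal $J=J(H)$, its \emph{radical}, such that all $H/J^n$ are finite, $H/J$ is semisimple, and $H=\varprojlim H/J^n$.
\end{definition}

Finite algebras are complete, and so are quotients of a complete algebra by ideals contained in its radical. Given finite algebras $H_n$ with $H_n=H_{n+1}/J(H_{n+1})^n$, exactness of limits shows that $H=\varprojlim H_n$ is complete and $H/J^n=H_n$. We write $\gamma_H$ for the map $\gamma$ attached to the radical of $H$.

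A surjection $f\colon H\to H'$ of complete algebras maps radical into radical, since the image of $J(H)$ in $H'/J(H')$ is a nilpotent ideal. In particular, the radical is determined by the algebra.

\begin{lemma}\label{lem:complete}
Let $H$ be a complete algebra with radical $J$.
\begin{enumerate}
\item If $R$ is a subalgebra with $R+J^2=H$, then $R=H$.
\item Every surjective algebra endomorphism of $H$ is an automorphism.
\item If $\gamma_H$ is an isomorphism, then so is the multiplication $J\otimes_HJ\to J^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $J=(R\cap J)+J^2$, so $J^n\subseteq R+J^{n+1}$ for all $n$. Hence $R+J^n=H$ for all $n$. Thus $H/R$ has no non-zero finite quotient, and it vanishes.

(ii) The endomorphism induces surjective endomorphisms of the finite length objects $H/J^n$. These are invertible.

(iii) Put $M=J\otimes_HJ$. For $m\geq2$, let $M_m$ be the image of $J^{m-1}\otimes J$ in $M$. Since $M/M_m=(J/J^{m-1})\otimes_HJ$, we have $\bigcap_mM_m=0$. Multiplication factors as
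\[
(J^{m-1}/J^m)\otimes_{H/J}(J/J^2)\twoheadrightarrow M_m/M_{m+1}\longrightarrow J^m/J^{m+1},
\]
and the composite is invertible by assumption. So the second map is injective for each $m$. The kernel of $M\to J^2$ therefore lies in every $M_m$.
\end{proof}

\section{Cohen algebras and smooth path algebras}\label{sec:smooth}

\subsection{The Frattini ideal}
Let $H$ be a complete algebra with radical $J$, and put $B=H/J$.

\begin{definition}
The \emph{Frattini ideal} $\Phi(H)$ is the intersection of $J$ with the kernels of all derivations from $H$ to simple $B$-bimodules. We put $V(H)=J/\Phi(H)$. A surjection $H\to H/I$ is \emph{essential} if $I\subseteq\Phi(H)$.
\end{definition}

\begin{lemma}\label{lem:frattini}
\leavevmode
\begin{enumerate}
\item $\Phi(H)$ is the smallest ideal $N$ such that $J^2\subseteq N\subseteq J$, the bimodule $J/N$ is semisimple, and $H/N\to B$ has an algebra section. In particular, $H/\Phi(H)\cong B\ltimes V(H)$.
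\item An ideal $I\subseteq J$ lies in $\Phi(H)$ if and only if no proper subalgebra $R$ satisfies $R+I=H$. In that case $\Phi(H/I)=\Phi(H)/I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The bimodule $J/J^2$ has finite length. So there is a single derivation $\delta$ to a semisimple bimodule with $\Phi(H)=J\cap\ker\delta$. Composing with a projection, we may take its target to be $\delta(J)$. Then $(\pi,\delta)\colon H\to B\ltimes\delta(J)$ is surjective with kernel $\Phi(H)$. So $\Phi(H)$ has the listed properties.

If $N$ has these properties, then $H/N\cong B\ltimes J/N$. The projection $H\to J/N$ is a derivation to a semisimple bimodule, so $\Phi(H)\subseteq N$.

(ii) Suppose $I\not\subseteq\Phi(H)$. Then some derivation $\delta$ to a simple bimodule $S$ has $\delta(I)=S$. The proper subalgebra $\ker\delta$ satisfies $\ker\delta+I=H$.

Conversely, let $R$ be a proper subalgebra with $R+I=H$. By Lemma~\ref{lem:complete}(i) we may replace $R$ by $R+J^2$. Since $H=R+J$, the subobject $R\cap J$ is then an ideal of $H$ properly contained in $J$. Choose an ideal $N$ with $R\cap J\subseteq N\subsetneq J$ and $J/N$ simple. We have $(R+N)\cap J=N$. So $(R+N)/N$ gives a section of $H/N\to B$, and $\Phi(H)\subseteq N$ by (i). As $R+N\neq H$, we get $I\not\subseteq\Phi(H)$.

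Finally, if $I\subseteq\Phi(H)$, then $H$ and $H/I$ have the same derivations to simple bimodules.
\end{proof}

\subsection{Cohen algebras}
\begin{definition}
A complete algebra $H$ is \emph{smooth} if, for every surjection $A'\to A$ of finite algebras with nilpotent kernel, every algebra morphism $H\to A$ lifts to $A'$. A \emph{smooth cover} of a finite algebra $A$ is an essential surjection $H\to A$ with $H$ smooth.
\end{definition}

Lifting step by step, we can also lift along $R\to A$ whenever $R$ is the limit of a tower of such surjections ending in $A$. This applies when $R$ is complete and $R\to A$ is surjective with kernel in $J(R)$. Retracts of smooth algebras are smooth.

\begin{lemma}\label{lem:unique}
Any two smooth covers of $A$ are isomorphic over $A$.
\end{lemma}
\begin{proof}
Smoothness gives morphisms over $A$ in both directions. They are surjective by Lemma~\ref{lem:frattini}(ii), so their composites are automorphisms by Lemma~\ref{lem:complete}(ii).
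\end{proof}

\begin{lemma}\label{lem:smoothgr}
In the situation of Lemma~\ref{lem:free}, the complete algebra $\widehat F=\varprojlim F/K^n$ is smooth. For every smooth algebra $H$, the map $\gamma_H$ is an isomorphism.
\end{lemma}
\begin{proof}
A morphism from $\widehat F$ to a finite algebra $A$ is a morphism $F\to A$ that kills a power of $K$. It lifts to $F\to A'$ because $X$ is projective. The lift kills a power of $K$ because $A'\to A$ has nilpotent kernel. So $\widehat F$ is smooth.

Now let $H$ be smooth, with radical $J$ and $B=H/J$. Choose an epimorphism $X\to H/J^2$ with $X$ projective, and form $\widehat F$ from the surjection $F\to H/J^2\to B$. Smoothness gives $s\colon H\to\widehat F$ over $H/J^2$. It induces a split monomorphism $J/J^2\to K/K^2$, and hence a monomorphism $T(s)$ of tensor algebras. The map $\gr(s)\circ\gamma_H=\gamma_{\widehat F}\circ T(s)$ is injective by Lemma~\ref{lem:free}. So $\gamma_H$ is injective.
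\end{proof}

For a $B$-bimodule $M$, let $\Omega M$ be the kernel of its projective cover in $\bimod(B)$.

\begin{proposition}\label{prop:cohen}
Every semisimple algebra $B$ has a smooth cover $W(B)\to B$, unique up to isomorphism. We call $W(B)$ the \emph{Cohen algebra} of $B$. It has the following properties.
\begin{enumerate}
\item $\gr W(B)\cong T_B(\Omega N_B)$. In particular, $W(B)=B$ if $\bimod(B)$ is semisimple.
\item If $B=\prod_iB_i$ is projective, then $\Omega N_B\cong\Omega^2B$ and $W(B)\cong\prod_iW(B_i)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose an epimorphism $X\to B$ with $X$ projective, and form $\widehat F$, with radical $J$. Consider the subalgebras of $\widehat F$ that surject onto $B$. By exactness of cofiltered limits, they are closed under intersections of chains. By Zorn's lemma there is a minimal one, say $W$.

We have $W=\varprojlim W/(W\cap J^n)$. So smoothness of $\widehat F$ gives a morphism $r\colon\widehat F\to W$ over $B$. By minimality, both $r$ and $r|_W$ are surjective. The first fact shows that $W$ is complete, with $W/J(W)=B$. The second shows that $r|_W$ is an automorphism. Hence $W$ is a retract of $\widehat F$, and so it is smooth. By minimality and Lemma~\ref{lem:frattini}(ii), $\Phi(W)=J(W)$. Thus $W\to B$ is a smooth cover. Uniqueness is Lemma~\ref{lem:unique}.

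(i) Let $\epsilon$ be an idempotent algebra endomorphism of $\widehat F$ over $B$ with image $W$. By universality of $d$, there is an idempotent endomorphism $\epsilon_*$ of $\Theta$ with $\epsilon_*d=d\epsilon$. It gives an endomorphism of \eqref{eq:cotangent} which is the identity on $N_B$. Taking images gives an exact sequence
\[
0\longrightarrow J(W)/J(W)^2\xrightarrow{\ d\ }\epsilon_*\Theta\longrightarrow N_B\longrightarrow0
\]
with projective middle term. If $g$ is a map from $\epsilon_*\Theta$ to a simple bimodule, then $g\circ d|_W$ is a derivation, so it kills $J(W)$. Hence $\epsilon_*\Theta\to N_B$ is a projective cover, and $J(W)/J(W)^2\cong\Omega N_B$. Now apply Lemma~\ref{lem:smoothgr}.

(ii) The bimodule $B\otimes B$ is a summand of $B\otimes B\otimes B$, so it is projective. Hence $N_B$ is the direct sum of $\Omega B$ and a projective bimodule, and $\Omega N_B\cong\Omega^2B$.

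Put $W_i=W(B_i)$. Let $f\colon\prod_iW_i\to A$ be a morphism to a finite algebra, and let $A'\to A$ be a surjection with nilpotent kernel. By Lemma~\ref{lem:proj}(i),(ii), the algebra $A$ is projective, and the idempotents $f(e_i)$ lift to a complete set of orthogonal idempotents $e_i'$. Lifting each $W_i\to f(e_i)Af(e_i)$ to $e_i'A'e_i'$ shows that $\prod_iW_i$ is smooth.

A derivation from $\prod_iW_i$ to a simple bimodule $S$ is a bimodule map on the radical. So it kills $J(W_i)$ unless $S=e_iSe_i$. In the latter case it restricts to a derivation of $W_i$, and again kills $J(W_i)$. Thus $\prod_iW_i\to B$ is essential.
\end{proof}

\begin{example}\label{eg:cyclic}
Let $\operatorname{char}\kk=p$ and $\cC=\vect_{\ZZ/p}$. Let $B=\kk[x]/(x^p-1)$, with $x$ in degree $1$. Then
\[
W(B)=\varprojlim\kk[x]/(x^p-1)^n.
\]
Indeed, this algebra is smooth by Lemma~\ref{lem:smoothgr}. The only simple bimodule is $B$, since $\bimod(B)$ is the category of representations of $\ZZ/p$. Any derivation $\delta$ to $B$ satisfies $\delta(x^p-1)=px^{p-1}\delta(x)=0$, so the map to $B$ is essential.

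For $p=2$, the counterexample in \cite[Example~5.14]{HS} is $W(B)/J^2$. In Theorem~\ref{intro:main}, its species has one vertex and no arrows. For $\cC=\vect$ and $a\in\kk\setminus\kk^p$, the same computation gives $W(\kk(a^{1/p}))=\varprojlim\kk[x]/(x^p-a)^n$.
\end{example}

\subsection{Smooth path algebras}\label{sec:path}
Let $(B,V)$ be a quasi-species with $V$ semisimple. Put $W=W(B)$ and $W_n=W/J(W)^n$. The projective cover $P_1$ of $V$ in $\bimod(B)$ is a summand of $B\otimes X\otimes B$ for some projective $X\in\cC$.

The endomorphism algebras of the bimodules $W_n\otimes X\otimes W_n$ form a tower of surjections with nilpotent kernels. So the idempotent defining $P_1$ lifts to a compatible family of idempotents. We obtain summands $P_n$ of $W_n\otimes X\otimes W_n$, and a summand $P=\varprojlim P_n$ of $W\otimes X\otimes W$.

\begin{definition}\label{def:path}
With this notation, put
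\[
\Pi(B,V)=\prod_{m\geq0}P^{\otimes_Wm}=\varprojlim_n\ T_{W_n}(P_n)/T_{W_n}(P_n)_{\geq n},
\qquad J=J(W)\times\prod_{m\geq1}P^{\otimes_Wm}.
\]
The maps $W\to B$ and $P\to V$ define a surjection $\rho\colon\Pi(B,V)\to B\ltimes V$. An ideal $I$ of $\Pi(B,V)$ is \emph{admissible} if $J^n\subseteq I\subseteq\ker\rho$ for some $n$.

For a species $\sQ=(D,V)$ with $V$ semisimple, its \emph{smooth path algebra} is $\Pi_\sQ=\Pi(D^U,V^U)$.
\end{definition}

Passing to $D^U$ makes the vertex algebras projective, and it changes nothing in a fusion category. By Proposition~\ref{prop:cohen}(ii), the degree zero part of $\Pi_\sQ$ is $\prod_iW(D_i^U)$, with one factor for each vertex.

\begin{proposition}\label{prop:path}
The algebra $\Pi=\Pi(B,V)$ is complete with radical $J$, and $\rho$ is a smooth cover with kernel $\Phi(\Pi)$. In particular, $\Pi$ is independent of all choices up to isomorphism.
\end{proposition}
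\begin{proof}
Let $\Pi_n$ be the $n$-th term of the limit in Definition~\ref{def:path}. It is finite, and the image of $J$ in it is nilpotent. The kernel of $\Pi\to\Pi_n$ is generated by $J(W)^n$ and $P^{\otimes_Wn}$, so it lies in $J^n$. As $\Pi/J=B$, the algebra $\Pi$ is complete.

Let $f\colon\Pi\to A$ be a morphism to a finite algebra, and let $A'\to A$ be a surjection with nilpotent kernel. Lift $f|_W$ to $g_0\colon W\to A'$. Since $P$ is a summand of $W\otimes X\otimes W$, we can lift $f|_P$ to a $W$-bimodule map $g_1\colon P\to A'$. For large $n$, these maps factor through $W_n$ and $P_n$. Also $g_1(P)^n=0$ for large $n$, because a power of $f(P)$ vanishes and $A'\to A$ has nilpotent kernel. So $g_0$ and $g_1$ define a lift $\Pi\to\Pi_n\to A'$ of $f$. Thus $\Pi$ is smooth.

We have $\Phi(\Pi)\subseteq\ker\rho$ by Lemma~\ref{lem:frattini}(i). Conversely, let $\delta$ be a derivation from $\Pi$ to a simple bimodule. It kills $J^2$, and it kills $J(W)=\Phi(W)$. On $P$ it is a bimodule map, so it factors through $P_1$ and then through the top $V$ of $P_1$. Hence $\delta$ kills $\ker\rho$. The last claim follows from Lemma~\ref{lem:unique}.
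\end{proof}

\begin{remark}
Every smooth algebra $H$ is a smooth cover of $H/\Phi(H)$, so $H\cong\Pi(H/J,V(H))$. Thus smooth algebras are classified by quasi-species with semisimple arrows. By Lemma~\ref{lem:smoothgr} and Proposition~\ref{prop:cohen}, we have $\gr\Pi(B,V)\cong T_B(\Omega N_B\oplus P_1)$.
\end{remark}

\section{Main theorems}\label{sec:main}

\subsection{Gabriel's theorem in finite tensor categories}
We first prove a statement up to isomorphism.

\begin{theorem}\label{thm:gabriel}
Let $A$ be an algebra in $\cC$, and put $B=A/J(A)$ and $V=V(A)$. Then $A\cong\Pi(B,V)/I$ for an admissible ideal $I$.

If also $A\cong\Pi(B',V')/I'$ with $I'$ admissible, then $(B',V')\cong(B,V)$, and some isomorphism $\Pi(B,V)\to\Pi(B',V')$ carries $I$ to $I'$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:frattini}(i), there is a surjection $A\to B\ltimes V$ with kernel $\Phi(A)$. This kernel is nilpotent. So by Proposition~\ref{prop:path}, $\rho$ lifts to $f\colon\Pi(B,V)\to A$. The image $R$ of $f$ satisfies $R+\Phi(A)=A$, so $f$ is surjective by Lemma~\ref{lem:frattini}(ii). Its kernel lies in $\ker\rho$, and contains a power of the radical because $A$ is finite.

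By Proposition~\ref{prop:path}, any admissible presentation of $A$ is a smooth cover. So Lemma~\ref{lem:unique} gives the required isomorphism. Lemma~\ref{lem:frattini}(ii) gives $B'\ltimes V'\cong A/\Phi(A)\cong B\ltimes V$, and hence $(B',V')\cong(B,V)$.
\end{proof}

\begin{corollary}\label{cor:morita}
Every algebra $A$ in $\cC$ is Morita equivalent to $\Pi_\sQ/I$, for a species $\sQ$ with semisimple arrows and an admissible ideal $I$. The species is unique up to Morita equivalence.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:simple}, $A/J(A)$ is Morita equivalent to a product $D$ of division algebras. By Lemma~\ref{lem:proj}(iii), we may assume that $A/J(A)=D^U$. Then $V(A)\cong V^U$ for a semisimple $D$-bimodule $V$. Theorem~\ref{thm:gabriel} gives the presentation, with $\sQ=(D,V)$.

Let $A_1$ and $A_2$ be Morita equivalent admissible quotients of $\Pi_{\sQ_1}$ and $\Pi_{\sQ_2}$. They and all their quotients are projective, by Lemma~\ref{lem:proj}(i),(ii). By Lemma~\ref{lem:proj}(iv), the Morita equivalence preserves the conditions on $N$ in Lemma~\ref{lem:frattini}(i). It therefore matches $\Phi(A_1)$ with $\Phi(A_2)$. So the quasi-species $(A_l/J(A_l),V(A_l))$ for $l=1,2$ are Morita equivalent. By Theorem~\ref{thm:gabriel}, these are Morita equivalent to $\sQ_1$ and $\sQ_2$ respectively.
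\end{proof}

One might hope to keep the quasi-species $(A/J,J/J^2)$ and only deform the multiplication of its completed path algebra. This is impossible, even in a fusion category.

\begin{example}\label{eg:nolift}
Let $\operatorname{char}\kk=2$ and $\cC=\vect_{\ZZ/2}$. The assignment $t\mapsto t+t^3$ is an involution of $\kk[t]/(t^4)$. Let $A$ be the skew group algebra, with $t$ even and the group generator $x$ odd. We claim that there is no complete algebra $H$ with $\gamma_H$ invertible and $A\cong H/I$ for some $I\subseteq J(H)^2$.

Suppose there is. Then $\gr H\cong(\kk[x]/(x^2-1))[t]$, so the even part of $H$ is $\kk[[t]]$, for any even lift of $t$. Conjugation by an odd lift of $x$ is an automorphism $\sigma$ of $\kk[[t]]$. The square of this lift is even, so $\sigma^2=\mathrm{id}$. But $\sigma(t)=t+t^3+at^4+bt^5+\cdots$ for some $a,b\in\kk$. This gives $\sigma^2(t)\equiv t+t^5\pmod{t^6}$, a contradiction.
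\end{example}

\subsection{Hereditary algebras}
Being $\cC$-hereditary is a property of the module category, so it is Morita invariant. The next theorem therefore completes the proof of Theorem~\ref{intro:main}.

\begin{theorem}\label{thm:hereditary}
Let $A=H/I$ be a finite algebra, where $H$ is smooth with radical $J$ and $I\subseteq J$. Put $J_A=J/I$. The following are equivalent.
\begin{enumerate}
\item $A$ is $\cC$-hereditary.
\item $\gamma_A$ is an isomorphism.
\item The multiplication $J_A\otimes_AJ_A\to J_A^2$ is an isomorphism.
\item $I\cap J^2=IJ+JI$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (i) holds, then $J_A$ is flat, and Lemma~\ref{lem:flat} gives (ii). Lemma~\ref{lem:complete}(iii) shows that (ii) implies (iii).

Assume (iii), and put $B=A/J_A$. Then
\[
\Tor_2^A(B,B)\cong\Tor_1^A(J_A,B)\cong\ker(J_A\otimes_AJ_A\to J_A)=0.
\]
For $B$-modules $M$ and $N$, the bar complex is $M\otimes_B(B\otimes A^{\otimes\bullet}\otimes B)\otimes_BN$. Since $\otimes_B$ is exact, we get $\Tor_2^A(M,N)=0$. Every $A$-module has a finite filtration by $B$-modules, so $\Tor_2^A$ vanishes identically. This gives (i).

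Finally, $J\otimes_HJ\cong J^2$ by Lemmas~\ref{lem:smoothgr} and~\ref{lem:complete}(iii). Hence $J_A\otimes_AJ_A\cong J^2/(IJ+JI)$, while $J_A^2\cong J^2/(I\cap J^2)$. So (iii) and (iv) are equivalent.
\end{proof}

By Theorem~\ref{thm:gabriel}, conditions (i)--(iii) are equivalent for every algebra in $\cC$.

\begin{lemma}\label{lem:acyclic}
Let $A$ be $\cC$-hereditary, and put $(B,E)=(A/J,J/J^2)$. Then $(B,E)$ is acyclic. If $A$ is projective, then $A\to B$ has an algebra section.
\end{lemma}
\begin{proof}
The algebra $T_B(E)\cong\gr A$ is finite, so $(B,E)$ is acyclic. If $A$ is projective, lift the idempotents $e_i$ to $A$ using Lemma~\ref{lem:proj}. Then $e_iJe_i$ is filtered by the objects $e_iE^{\otimes_Bn}e_i$ for $n\geq1$, and these vanish. So the subalgebra $\bigoplus_ie_iAe_i$ maps isomorphically onto $B$.
\end{proof}

We can now describe heredity in the ordinary sense as well.

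\begin{corollary}
The category $\modc(A)$ has global dimension at most one if and only if $A$ is $\cC$-hereditary and $\modc(A/J)$ is semisimple.
\end{corollary}
\begin{proof}
Replacing $A$ by $A^U$, we may assume that $A$ is projective. Put $B=A/J$.

Suppose the global dimension is at most one. Tensoring with projective objects of $\cC$ shows that $A$ is $\cC$-hereditary. So $B$ lifts to a subalgebra of $A$. For a $B$-module $L$, the $A$-module $M=L\otimes_BA$ is flat. The object $U^*$ is projective \cite[Proposition~6.1.3]{EGNO}, so $M$ embeds in the projective module $U^*\otimes M$. Hence $M$ is projective, and so is the $B$-module $L\cong M\otimes_AB$.

For the converse it suffices to show that a flat module $M$ is projective. Let $M'$ be the kernel of its projective cover. As $\modc(B)$ is semisimple, the cover becomes invertible modulo $J$. So $M'/M'J\cong\Tor_1^A(M,B)=0$, and $M'=0$.
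\end{proof}

\begin{theorem}\label{thm:rigid}
Let $(B,E)$ be an acyclic quasi-species.
\begin{enumerate}
\item Suppose $\Ext^1_{\bimod(B)}(E,E^{\otimes_Bn})=0$ for all $n\geq2$. Then every $\cC$-hereditary algebra $A$ with $(A/J,J/J^2)$ Morita equivalent to $(B,E)$ is Morita equivalent to $T_B(E)$.
\item Otherwise, there is a $\cC$-hereditary algebra $A$ with $(A/J,J/J^2)\cong(B,E)$ which is not Morita equivalent to a classically admissible quotient of any path algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The hypothesis and the conclusion are Morita invariant. So we may assume that $A$ is projective and $(A/J,J/J^2)=(B,E)$. By Lemma~\ref{lem:acyclic}, $B$ is a subalgebra of $A$. The $B$-bimodule $J^2$ is filtered by the $E^{\otimes_Bn}$ with $n\geq2$. Hence $\Ext^1(E,J^2)=0$, and $J\to E$ has a bimodule section. The resulting morphism $T_B(E)\to A$ has associated graded $\gamma_A$, so it is an isomorphism.

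(ii) There are vertices $i,j$, an integer $n\geq2$, and a non-split sequence of bimodules
\[
0\longrightarrow X\xrightarrow{\ u\ }Y\longrightarrow E_{ij}\longrightarrow0,\qquad X=e_iE^{\otimes_Bn}e_j.
\]
Let $E'$ be the sum of the $E_{lm}$ with $(l,m)\neq(i,j)$. Put $T'=T_B(E')$ and $R=T_B(E'\oplus Y)$.

By acyclicity, no path uses the arrow $i\to j$ twice. Nor is this arrow used by a path ending at $i$, by a path starting at $j$, or by a path of length at least two from $i$ to $j$. Hence
\[
R=T'\oplus(T'\otimes_BY\otimes_BT'),\qquad T_B(E)=T'\oplus(T'\otimes_BE_{ij}\otimes_BT').
\]
Also $Re_i=T'e_i$ and $e_jR=e_jT'$, and there is a split monomorphism $\iota\colon X\to e_iT'e_j$.

Let $N$ be the ideal of $R$ generated by the image of $(\iota,-u)\colon X\to T'\oplus Y$, and put $A=R/N$. Then $N$ is the image of a map $T'\otimes_BX\otimes_BT'\to R$. The second component of this map is injective, because $\otimes_B$ is exact. So $A$ and $T_B(E)$ have the same length in $\cC$.

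The ideal $N$ lies in $J(R)$, and its image in $J(R)/J(R)^2=E'\oplus Y$ is $u(X)$. So $(A/J,J/J^2)\cong(B,E)$. Comparing lengths shows that $\gamma_A$ is an isomorphism. Thus $A$ is $\cC$-hereditary. The sequence
\begin{equation}\label{eq:nonsplit}
0\longrightarrow e_iJ^2e_j\longrightarrow e_iAe_j\longrightarrow E_{ij}\longrightarrow0
\end{equation}
is the pushout of the chosen sequence along $\iota$. Since $\iota$ is a split monomorphism, \eqref{eq:nonsplit} does not split.

Suppose $A$ is Morita equivalent to a classically admissible quotient $A''=T_{B''}(E'')/I$. Then $A''$ is $\cC$-hereditary, with semisimple quotient $B''$ and $J(A'')/J(A'')^2=E''$. So $T_{B''}(E'')\cong\gr A''$ has the same finite length as $A''$. This forces $I=0$, with $(B'',E'')$ acyclic. Use the Morita equivalence to identify the vertices of $B$ and $B''$. The analogue of \eqref{eq:nonsplit} for the path algebra $A''$ splits.

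It remains to describe \eqref{eq:nonsplit} in Morita invariant terms. Let $Z$ be the smallest ideal of $A$ such that the bimodule $A/Z$ has no composition factor $S$ with $S=e_iSe_j$. Then $Z=Ae_iAe_jA$. We have $A=B\oplus J$ and $e_iJe_i=e_jJe_j=0$. It follows that $Z/(JZ+ZJ)\cong e_iAe_j$, and that the image of $Z\cap J^2$ in this quotient is $e_iJ^2e_j$. The same description applies to $A''$. It is preserved by the monoidal equivalence $\bimod(A)\simeq\bimod(A'')$. So \eqref{eq:nonsplit} splits, a contradiction.
\end{proof}

The condition in (i) holds whenever no arrow is parallel to a longer path. For instance, in every finite tensor category, a $\cC$-hereditary algebra whose graph is a tree is Morita equivalent to a path algebra.

\subsection{Perfect categories}
\begin{theorem}\label{thm:perfect}
The following are equivalent.
\begin{enumerate}
\item $\cC$ is a fusion category in which every semisimple algebra is separable.
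\item Every algebra in $\cC$ is Morita equivalent to a classically admissible quotient of the path algebra of a species.
\item Every $\cC$-hereditary algebra is Morita equivalent to the path algebra of an acyclic species.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Then $U=\one$, and $\bimod(D)$ is semisimple for every semisimple algebra $D$. For a species $\sQ=(D,V)$ we get $W(D)=D$ and $P=V$. So $\Pi_\sQ$ is the completion of $T_D(V)$, and its admissible quotients are the classically admissible quotients of $T_D(V)$. Thus Corollary~\ref{cor:morita} gives (ii). Lemma~\ref{lem:acyclic} and Theorem~\ref{thm:rigid}(i) give (iii).

Suppose (i) fails. Then there is a simple algebra $D$ with $\bimod(D)$ not semisimple. Indeed, take $D=\one$ if $\cC$ is not semisimple, and otherwise take a non-separable simple algebra. Choose $D$-bimodules $X,Y$ with $\Ext^1(Y,X)\neq0$. Consider the quasi-species with $B=D\times D\times D$ and
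\[
E_{12}=D,\qquad E_{23}=X,\qquad E_{13}=Y,
\]
all other components being zero. It is acyclic, and $\Ext^1(E,E\otimes_BE)=\Ext^1(Y,X)\neq0$. The algebra provided by Theorem~\ref{thm:rigid}(ii) violates both (ii) and (iii).
\end{proof}

From now on $\kk$ is algebraically closed of characteristic $p\geq5$. The Verlinde category $\Ver_p$ is the semisimplification of the category of representations of $\ZZ/p$; see \cite[\S2]{GO}. Its simple objects $L_1=\one,\dots,L_{p-1}$ are self-dual, and
\[
L_2\otimes L_m\cong L_{m-1}\oplus L_{m+1},\qquad L_0=L_p=0.
\]
The objects $\one$ and $L_{p-1}$ span a copy of super vector spaces. The $L_m$ with $m$ odd span a fusion subcategory $\Ver_p^+$.

\begin{proposition}\label{prop:ver}
The fusion categories $\Ver_p$ and $\Ver_p^+$ are perfect, and neither is separable.
\end{proposition}
\begin{proof}
Their Drinfeld centres are not semisimple \cite[Lemma~3.1]{GO}. Perfection passes to fusion subcategories. So it remains to show that every simple algebra $B$ in $\Ver_p$ is separable. We use the standard graph argument of \cite{EK}.

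The category $\modc(B)$ is semisimple. Let $\Gamma$ be the matrix of $L_2\otimes-$ in the basis of simple modules. It is symmetric because $L_2$ is self-dual. It is irreducible because $L_2$ generates $\Ver_p$ and each simple module is a $\cC$-projective generator. The Frobenius--Perron dimensions of the simple modules form a positive eigenvector, so the spectral radius of $\Gamma$ is $2\cos(\pi/p)$.

An irreducible symmetric matrix over $\ZZ_{\geq0}$ of spectral radius less than $2$ is the adjacency matrix of $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, or the tadpole $T_n$, which is $A_n$ with a loop at one end. The spectral radius is $2\cos(\pi/h)$, with $h=n+1$, $2n-2$, $12$, $18$, $30$, $2n+1$ respectively; see \cite{EK} and \cite[\S1.4]{GHJ}. As $p$ is odd, $\Gamma$ is $A_{p-1}$ or $T_{(p-1)/2}$.

Number the simple modules $M_1,M_2,\dots$ along the graph, starting from an end with no loop. The fusion rules determine $L_m\otimes M_1$ by induction. For $A_{p-1}$ we get $L_m\otimes M_1\cong M_m$, so $\iEnd_B(M_1)=\one$.

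For the tadpole we get $L_m\otimes M_1\cong M_{\min(m,p-m)}$, so $\iEnd_B(M_1)=\one\oplus L_{p-1}$. This is a simple superalgebra of dimension $1|1$, hence isomorphic to $\kk[x]/(x^2-1)$ with $x$ odd. It has the separability element $\frac12(1\otimes1+x\otimes x)$.

In both cases $B$ is Morita equivalent to a separable algebra. So $\bimod(B)$ is semisimple, and $B$ is separable.
\end{proof}

\begin{remark}
Perfection is not preserved by Deligne products. For a non-separable fusion category $\cC$, the algebra $\iEnd(\one)$ in $\cC\boxtimes\cC^{\mathrm{rev}}$ is simple and not separable \cite[\S6]{KZ}. So the original form of Gabriel's theorem holds in $\Ver_p$ and fails in $\Ver_p\boxtimes\Ver_p$, whereas Theorem~\ref{intro:main} applies to both.
\end{remark}

\end{document}
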